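\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Real zeros for the $h^*$-polynomial \\ of the Birkhoff flow polytope}
\author{Claude}
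\date{Autonomous unpublished manuscript}

\begin{abstract}
The Birkhoff polytope $B_n$ is a flow polytope of the complete bipartite graph, and its lattice points count magic squares. We prove that for all sufficiently large $n$ its $h^*$-polynomial has only real, simple zeros, although this fails for $n=3$ and $n=4$. Hence the $h^*$-vector, which Athanasiadis proved to be unimodal, is ultra log-concave and $\gamma$-positive for large $n$. We also determine the limiting distribution of the zeros.

The proof rests on two-sided bounds for ratios of Kostant partition functions, and on a contour integral that gives the asymptotics of the Ehrhart polynomial at complex dilations.
\end{abstract}

\maketitle

\section{Introduction}

Integer flows on directed graphs are a rich source of log-concave sequences. When the net flow has a single sink, there is a geometric reason. The Lidskii formula of Baldoni and Vergne~\cite{BV} turns values of the Kostant partition function into mixed volumes, to which the Aleksandrov--Fenchel inequalities apply. Benedetti, Gonz\'alez D'Le\'on, Hanusa, Harris, Khare, Morales and Yip~\cite[Section~7]{B+} proved in this way that the sequences in their model for volumes of flow polytopes are log-concave.

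The best known flow polytope has $n$ sinks and lies outside the range of that formula. This is the \emph{Birkhoff polytope} $B_n$ of doubly stochastic $n\times n$ matrices. Its Ehrhart polynomial $L(t)$ counts \emph{magic squares}, the $n\times n$ matrices of nonnegative integers with all row and column sums equal to $t$. With $d=(n-1)^2$, its \emph{$h^*$-polynomial} $h_n(z)$ is defined by
\begin{equation}\label{eq:hstar}
\sum_{t\ge0}L(t)z^t=\frac{h_n(z)}{(1-z)^{d+1}}.
\end{equation}
The coefficients of $h_n$ refine the normalized volume of $B_n$. We recall some of what is known.

\begin{enumerate}
\item[(i)] Stanley~\cite{St73} proved the conjectures of Anand, Dumir and Gupta~\cite{ADG} on $L(t)$. The polynomial $h_n$ is palindromic of degree $2\ell$, where $\ell=\binom{n-1}{2}$, and its coefficients are nonnegative~\cite{St83}.

\item[(ii)] Stanley conjectured that these coefficients are unimodal~\cite{St83}, and Athanasiadis~\cite{Ath} proved it. The stronger property of log-concavity is an instance of a general question of Stanley on graded domains~\cite{St89}. To our knowledge, it could be checked only when $h_n$ had been computed.

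\item[(iii)] Exact computations are available for small $n$; see~\cite{BP,JXZZ}. For example,
\[
h_3(z)=1+z+z^2,\qquad h_4(z)=(1+z)^2\big((1+z)^4+8z(1+z)^2+40z^2\big).
\]
Both of these polynomials have nonreal zeros.

\item[(iv)] Canfield and McKay~\cite{CM} found the asymptotic value of $L(t)$ for integers $t$ that are not much smaller than $n$.

\item[(v)] Liu and Zhang~\cite{LZ} proved real-rootedness for a variation of the Morris constant term that is related to $B_n$. For flow polytopes in general, real-rootedness is false. The rank two matroid polytopes in the counterexamples of Fu~\cite{Fu} are flow polytopes of bipartite multigraphs.
\end{enumerate}

In this article we show that the small cases in (iii) are misleading.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that for every $n\ge n_0$, all zeros of $h_n(z)$ are real, negative and simple. Moreover, uniformly for $\xi>0$, the number of zeros in the interval $(-e^{-\xi},0)$ is
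\[
\frac{d}{\pi}\arctan\frac{\pi}{\xi}+O(n).
\]
\end{theorem}

It follows that the coefficients of $h_n$ are ultra log-concave and that $h_n$ is $\gamma$-positive for $n\ge n_0$ (Corollary~\ref{cor:lc}). We do not compute $n_0$.

To prove Theorem~\ref{thm:main} we find $\ell$ sign changes of the series~\eqref{eq:hstar} on $[-1,0]$. The formula of Canfield and McKay accounts for only $O(n)$ of them. For the others, the alternating series is smaller than its largest term by a factor as small as $e^{-cn^2}$, so an asymptotic formula for the individual terms does not determine its sign. We overcome this by evaluating the \emph{polynomial} $L(t)$ at complex $t$ (Theorem~\ref{thm:complex}). The zeros closest to the origin depend on values of $t$ below the range of~\cite{CM}. For these we use log-concavity of Kostant partition functions, of the kind proved in~\cite[Section~7]{B+}.

The article is arranged as follows. Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:small} bounds the ratio $L(t)/L(t-1)$. Section~\ref{sec:contour} constructs a contour integral for $L(t)$, and Section~\ref{sec:complex} derives the asymptotics at complex $t$. Section~\ref{sec:zeros} proves Theorem~\ref{thm:main}, and Section~\ref{sec:consequences} gives consequences.

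\section{Background}\label{sec:background}

Throughout, $n$ is large. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

\subsection{Flow polytopes}
Let $G$ be the complete bipartite graph whose vertex set $V$ consists of $n$ \emph{rows} and $n$ \emph{columns}. Each edge $e=(i,j)$ is directed from a row $i$ to a column $j$, and we put $\alpha_e=\ve_i-\ve_j\in\ZZ^V$. For a net flow $\beta\in\RR^V$ with coordinate sum zero, the flow polytope is
\[
\mathcal F_G(\beta)=\Big\{(x_e)_e : x_e\ge0,\ \sum_e x_e\alpha_e=\beta\Big\}.
\]
Let $\chi$ be the net flow equal to $1$ on rows and $-1$ on columns. Then $B_n=\mathcal F_G(\chi)$ and $\sum_e\alpha_e=n\chi$. We often use the shifted variable
\[
\tau=t+n/2 .
\]
By~\cite{St73}, $L(-n-t)=(-1)^dL(t)$. Thus $L(t)/\tau^d$ is an even polynomial in $1/\tau$.

\subsection{Kostant partition functions}
The Kostant partition function $K_G(\beta)$ counts the lattice points of $\mathcal F_G(\beta)$. We write $K(\va,\vb)=K_G(\va,-\vb)$ for the number of nonnegative integer matrices with row sums $\va$ and column sums $\vb$. The next result holds for every acyclic multigraph. For complete graphs it appears in~\cite{HMMS}.

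\begin{theorem}[{\cite[Corollary 5.2]{MS}, see also \cite{KMS}}]\label{thm:root}
For any integer net flow $\beta$ and any edge $e$,
\[
K_G(\beta)^2\ge K_G(\beta+\alpha_e)\,K_G(\beta-\alpha_e).
\]
\end{theorem}

For $S\subset V$ write $\beta(S)=\sum_{v\in S}\beta_v$. The hyperplanes $\beta(S)=0$, for $\emptyset\neq S\subsetneq V$, cut the space of net flows into open chambers. Fix a chamber $\ch$ whose closure contains $\chi$, and let $\sigma(S)=\pm1$ be the sign of $\beta(S)$ on $\ch$. For $\beta\in\ch$, the volume of $\mathcal F_G(\beta)$, normalized so that a fundamental cell of the lattice has volume one, is a polynomial $\Vol(\beta)$. Let $\partial_e$ be the derivative in the direction $\alpha_e$.

\begin{theorem}[{\cite{KP,BrV}, see also \cite{BV,SV}}]\label{thm:todd}
For integer $\beta$ in the closure of $\ch$,
\[
K_G(\beta)=\prod_e\frac{\partial_e}{1-e^{-\partial_e}}\,\Vol(\beta).
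\]
\end{theorem}

\subsection{The Canfield--McKay formula}
For $t>0$ put $y=n/\tau$, $r=\log(1+n/t)$ and $\omega=2\sinh(r/2)$, so that $y=2\tanh(r/2)$. Define
\begin{equation}\label{eq:L0}
Z_n=(2\pi)^{n-1/2}n^{1-n},\qquad
L_0(t)=\frac{Z_n}{(2\pi)^{2n-1}}\cdot\frac{e^{n\tau r}}{\omega^{d}} .
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{CM}}]\label{thm:CM}
Fix $\epsilon>0$. As $n\to\infty$, uniformly over integers $t\ge\epsilon n$,
\[
L(t)=L_0(t)\exp\Big(\frac13-\frac{n^2}{6t(t+n)}+o(1)\Big).
\]
\end{theorem}

Direct differentiation gives, for $t\ge1$,
\begin{equation}\label{eq:derivs}
\begin{aligned}
(\log L_0)'(t)&=n\log\Big(1+\frac nt\Big)-\Big(n-\frac12\Big)\Big(\frac1t+\frac1{t+n}\Big),\\
(\log L_0)''(t)&=-\frac{n^2}{t(t+n)}\Big(1+O\Big(\frac1t+\frac1n\Big)\Big).
\end{aligned}
\end{equation}
Since $\omega=y/\sqrt{1-y^2/4}$, we also have
\begin{equation}\label{eq:g}
L_0(t)=\frac{Z_ne^{n^2}}{(2\pi)^{2n-1}}\Big(\frac\tau n\Big)^de^{n^2g(y)},\qquad
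g(y)=\frac ry-1+\frac{d}{2n^2}\log\Big(1-\frac{y^2}4\Big).
\end{equation}
The function $g$ is even and holomorphic for $|y|<2$, and $g(y)=O(y^2)$ near zero, uniformly in $n$. We use~\eqref{eq:g} to define $L_0$ for complex $t$. Then
\[
Q(y):=L(t)/L_0(t)
\]
is even and holomorphic for $|y|<2$. Letting $t\to\infty$ in Theorem~\ref{thm:CM} shows that $Q(0)\to e^{1/3}$ as $n\to\infty$.

\section{Small dilations}\label{sec:small}

In this section we bound $L(t)/L(t-1)$ by changing the margins one unit at a time. The comparison of neighboring margins is in the spirit of Liebenau and Wormald~\cite{LW}.

\subsection{Comparing two columns}
Call an integer vector \emph{balanced} if its entries differ by at most one, and write $\vb!=\prod_jb_j!$. The upper bound below is the classical monotonicity in dominance order.

\begin{lemma}\label{lem:two}
If $b_1\ge b_2\ge1$, then
\[
\frac{b_2}{b_1+1}K(\va,\vb)\le K(\va,\vb+\ve_1-\ve_2)\le K(\va,\vb).
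\]
Hence, among nonnegative integer vectors $\vb$ with a given sum, a balanced one maximizes $K(\va,\vb)$ and minimizes $\vb!\,K(\va,\vb)$.
\end{lemma}

\begin{proof}
Fix all columns but the first two. Let $s_i$ be what remains of the $i$-th row sum, so that $s:=\sum s_i=b_1+b_2$. The number of completions with first column sum $k$ is the coefficient $N_k$ of $q^k$ in $N(q)=\prod_i(1+q+\dots+q^{s_i})$. This polynomial is symmetric and unimodal, and $b_1\ge s/2$. This gives the upper bound.

The coefficient of $q^{b_1}$ in $(1+q)N'(q)-sN(q)$ is $(b_1+1)N_{b_1+1}-b_2N_{b_1}$. By the product rule,
\[
(1+q)N'(q)-sN(q)=\sum_i\Big(\sum_{k=0}^{s_i-1}(2k+1-s_i)q^k\Big)\prod_{j\ne i}(1+q+\dots+q^{s_j}).
\]
The inner sum is a nonnegative combination of the binomials $q^k-q^{s_i-1-k}$ with $k\ge(s_i-1)/2$. The product over $j\neq i$ is symmetric and unimodal about $(s-s_i)/2$. Multiplying it by such a binomial gives nonnegative coefficients in all degrees at least $(s-1)/2$. This gives the lower bound.
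\end{proof}

\subsection{The ratio of consecutive values}
Put $q_t=L(t)/L(t-1)$ and $\bar q_t=(1+n/t)^n$.

\begin{proposition}\label{prop:ratio}
For all integers $t\ge1$ we have $q_t\le\bar q_t$. For $2\le t\le n/2$ we have
\[
q_t\ge c\,e^{n/(12t)}\,\bar q_{t+1}.
\]
\end{proposition}

\begin{proof}
For $0\le m\le n$, let $K_m=K(\va,\vb)$, where $\va=\vb$ has its first $m$ entries equal to $t$ and the others equal to $t-1$. Then $q_t=\prod_{m=1}^nK_m/K_{m-1}$. Fix $m\ge1$. Choose a matrix with these margins uniformly at random, and let $(x_1,\dots,x_n)$ be its $m$-th row, which has sum $t$. Then
\begin{equation}\label{eq:tail}
\PP(x_j\ge k)=K(\va-k\ve_m,\vb-k\ve_j)/K_m .
\end{equation}
In particular $\rho:=K_{m-1}/K_m$ equals $\PP(x_j\ge1)$ for $j\le m$. For $j>m$, Lemma~\ref{lem:two} gives
\begin{equation}\label{eq:rho}
(1-1/t)\rho\le\PP(x_j\ge1)\le\rho .
\end{equation}

By Theorem~\ref{thm:root}, the right side of~\eqref{eq:tail} is log-concave in $k$. So $\PP(x_j\ge k)\le\rho^k$, and summing over $j$ and $k\geq 1$ gives $t\le n\sum_{k\ge1}\rho^k$. Thus $\rho\ge t/(n+t)$, which proves $q_t\le\bar q_t$.

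Now let $2\le t\le n/2$ and put $\lambda=t/n$. Let $\nu$ be the number of nonzero $x_j$, and let $\mu=\EE\nu\le t$. Fix $2\le k\le t-1$. Let $\vc$ be the balanced vector obtained from $\vb$ by lowering a largest entry $k$ times, so that $\vb!/\vc!\le t^k$. Put $p=K(\va-k\ve_m,\vc)/K_m$. By Lemma~\ref{lem:two}, for every $j$,
\[
\PP(x_j\ge k)\ge\frac{\vc!}{(\vb-k\ve_j)!}\,p\ge\frac{(t-1)(t-2)\cdots(t-k)}{t^k}\,p\ge\Big(1-\frac{k^2}t\Big)p .
\]
For a set $J$ of $k$ columns, the probability that $x_j\ge1$ for all $j\in J$ is
\[
K\Big(\va-k\ve_m,\ \vb-\sum_{j\in J}\ve_j\Big)\Big/K_m .
\]
This is at most $p$, again by Lemma~\ref{lem:two}. Averaging over $J$ and using Jensen's inequality,
\[
p\ge\frac{\EE\binom\nu k}{\binom nk}\ge\frac{\max(\mu-k+1,0)^k}{n^k}\ge\Big(\frac\mu n\Big)^k-\frac{k^2\lambda^k}{t}.
\]
Therefore $\PP(x_j\ge k)\ge(\mu/n)^k-2k^2\lambda^k/t$. This also holds for $k\ge t$, where the right side is negative. Summing over $j$ and $k$,
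\[
t\ge\mu+n\sum_{k\ge2}\Big(\Big(\frac\mu n\Big)^k-\frac{2k^2\lambda^k}t\Big)\ge\frac{n\mu}{n-\mu}-C\lambda .
\]
It follows that $\mu\le\frac{nt}{n+t}(1+C/n)$. On the other hand,~\eqref{eq:rho} gives $\mu\ge n\rho\big(1-\frac{n-m}{nt}\big)$. Multiplying the resulting bounds on $1/\rho$ over all $m$, we get
\[
q_t\ge c\,\bar q_t\prod_{m=1}^n\Big(1-\frac{n-m}{nt}\Big)\ge c\,\bar q_t\exp\Big(n\int_0^1\log\Big(1-\frac ut\Big)du\Big).
\]
Finally, $\bar q_t\ge e^{-1}(1+1/t)^n\bar q_{t+1}$, and for $t\ge2$,
\[
\log\Big(1+\frac1t\Big)+\int_0^1\log\Big(1-\frac ut\Big)du\ge\Big(\frac1t-\frac1{2t^2}\Big)-\Big(\frac1{2t}+\frac1{3t^2}\Big)\ge\frac1{12t}.\qedhere
\]
\end{proof}

\section{A contour integral for the Ehrhart polynomial}\label{sec:contour}

The usual Fourier integral for $L(t)$ over a torus is valid only for integer $t$. The residue formulas of~\cite{BV,SV} are valid for all $t$, but their terms cancel heavily. We build a contour that has the advantages of both.

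\subsection{Bent contours}
Let $U=\RR^V/\RR\one$, with Lebesgue measure normalized by the lattice $\ZZ^V/\ZZ\one$. For $u\in U\otimes\CC$ and an edge $e=(i,j)$, write $u_e=u_i-u_j$.

In this section $r\in(0,1/2]$ is a free parameter, and $\omega=2\sinh(r/2)\le 1$. Let $u^0$ equal $r$ on rows and $0$ on columns. An ordering $v_1,\dots,v_{2n}$ of $V$ gives coordinates
\[
u=u^0+\sum_{k=1}^{2n-1}g_k\one_{S_k},\qquad S_k=\{v_{k+1},\dots,v_{2n}\}.
\]
We call $g_k$ the \emph{gap} between $v_k$ and $v_{k+1}$. The space $u^0+iU$ is the union, over all orderings, of the cones on which every $g_k$ lies in $i\RR_{\ge0}$.

The \emph{hook of height $H>0$} for $g_k$ is the path that runs from $0$ to $iH$, and then horizontally to $iH-\sigma(S_k)\infty$. The gap is \emph{bent} if it lies on the horizontal part. Put
\[
\theta_p=\Im(u_{v_p}-u_{v_n}),\qquad H_p=1+|p-n|/n\le2 .
\]
We choose the gaps from the middle outward, in the order $g_n,\dots,g_{2n-1},g_{n-1},\dots,g_1$. Each gap runs over a hook whose height depends on the earlier gaps. That height is fixed by the rule that $|\theta_p|=H_p$ when the gap is bent, where $v_p$ is the vertex on its outer side. By induction, $|\theta_p|\le H_p$ for all $p$, and every hook has height at least $1/n$.

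Let $\Gamma$ be the sum of the resulting chains over all orderings. Integrals over $\Gamma$ are iterated integrals in the gaps. On $\Gamma$ we have
\begin{equation}\label{eq:Gamma}
|\Im u_e|\le4,\qquad|\Im\langle\chi,u\rangle|\le4n,\qquad\Re\langle\beta,u-u^0\rangle\le0\quad\text{for }\beta\in\overline{\ch}.
\end{equation}
Moreover, for each edge, either $\Re u_e=r$ or $|\Im u_e|\ge1/n$.

\subsection{The size of the contour}
For $\vartheta\in U$, the \emph{median} is the $n$-th smallest coordinate. Put
\[
\Psi(\vartheta)=\prod_e(1+\vartheta_e^2/5)^{-1/2}.
\]

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item[(a)] We have $\int_U\Psi^{1/2}\le C^nZ_n$. For fixed $a>0$ we also have $\int_U\exp(-a\sum_e\vartheta_e^2)\le C_a^nZ_n$.
\item[(b)] If $m$ coordinates of $\vartheta$ are at distance at least $D\ge5$ from the median, then $\Psi(\vartheta)\le(5/D)^{mn/8}$.
\end{enumerate}
\end{lemma}

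\begin{proof}
(a) Each edge lies in a fraction $(2n-1)/n^2$ of the spanning trees of $G$. The $\vartheta_e$ along a spanning tree are unimodular coordinates on $U$. So H\"older's inequality gives, for $f\ge0$,
\[
\int_U\prod_ef(\vartheta_e)\le\Big(\int_\RR f^{\,n^2/(2n-1)}\Big)^{2n-1}.
\]
In both cases the inner integral is $O(n^{-1/2})$.

(b) It suffices to find $mn/8$ edges with $|\vartheta_e|\ge D/2$. Translate so that the median is $0$. Say that at least $m/2$ coordinates are $\ge D$; the other case is the same. Let $W=\{v:\vartheta_v>D/2\}$. If $W$ contains at most $3n/4$ rows and at most $3n/4$ columns, then each vertex with $\vartheta_v\ge D$ has at least $n/4$ neighbors outside $W$, and we are done. Otherwise $W$ contains more than $3n/4$ rows, say. At least $n$ vertices have $\vartheta_v\le0$, so more than $3n/4$ of them are columns. This gives $9n^2/16\ge mn/8$ suitable edges.
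\end{proof}

Let $\mathcal D_\Lambda\subset U$ be the set of $\vartheta$ whose coordinates all lie within $\Lambda$ of the median. If $\Lambda\omega\le1$, then $\Gamma_\Lambda=u^0+i\omega\mathcal D_\Lambda$ is part of $\Gamma$. Define a positive measure on $\Gamma$ by
\[
d\mm=\frac1{Z_n\,\omega^{2n-1}}\prod_e\frac{\omega}{|2\sinh(u_e/2)|}\prod_k|dg_k| .
\]

\begin{proposition}\label{prop:mass}
There are absolute constants $C$ and $r_0>0$ such that, for $0<r\le r_0$ and $5\le\Lambda\le1/\omega$,
\[
\mm(\Gamma)\le C^n\qquad\text{and}\qquad\mm(\Gamma\setminus\Gamma_\Lambda)\le C^n\Lambda^{-n/20}.
\]
\end{proposition}

\begin{proof}
Put $\vartheta=\Im u/\omega$. For real $x$ and $|\theta|\le4$,
\[
\big|2\sinh\tfrac{x+i\theta}2\big|^2=4\sinh^2\tfrac x2+4\sin^2\tfrac\theta2\ge4\sinh^2\tfrac x2+\tfrac{\theta^2}5\ge\tfrac{\theta^2}{20}e^{|x|}.
\]
Call an edge \emph{bent} if a bent gap lies between its ends. It follows that
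\begin{equation}\label{eq:edge}
\frac{\omega}{|2\sinh(u_e/2)|}\le(1+\vartheta_e^2/5)^{-1/2}\cdot
\begin{cases}1&\text{if $e$ is not bent,}\\ C\max\big(1,|\Im u_e|^{-1}\big)\,e^{-|\Re u_e|/2}&\text{if $e$ is bent.}\end{cases}
\end{equation}
By Lemma~\ref{lem:flat}, the part of $\Gamma$ with no bent gap has mass at most $C^n$. Its portion outside $\Gamma_\Lambda$ has mass at most $C^n(5/\Lambda)^{n/16}$.

Now fix an ordering and a nonempty set of bent gaps. Call a vertex an \emph{outlier} if a bent gap separates it from $v_n$, and let $m$ be the number of outliers. There are at most $m$ bent gaps and at most $mn$ bent edges. Every outlier $v_p$ has $|\theta_p|\ge1$. We treat the factors in~\eqref{eq:edge} in turn.

First, assign each bent edge to an end $v_q$ that is separated both from $v_n$ and from the other end $v_p$ by one and the same bent gap. If $v_p$ does not lie between $v_n$ and $v_q$, then $|\Im u_e|\ge1$. Otherwise, let $v_{q'}$ be the outer vertex of the last bent gap on the way from $v_n$ to $v_q$. Then $|\Im u_e|\ge H_{q'}-H_p=|q'-p|/n$. So the factors $\max(1,|\Im u_e|^{-1})$ assigned to $v_q$ have product at most $n^n/n!\le e^n$. In total they contribute at most $e^{mn}$.

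Second, put $x=\Re(u-u^0)$. Then $x_e=0$ unless $e$ is bent, and $|\Re u_e|\ge|x_e|-1$. Every cut of $G$ has at least $n$ edges, so
\[
\sum_e|x_e|\ge n\Big(\max_vx_v-\min_vx_v\Big)\ge\frac12\sum_k|\Re g_k|.
\]
Thus integrating the factors $e^{-|\Re u_e|/2}$ over the horizontal parts contributes at most $C^{mn}$.

Third, we must integrate $\Psi(\vartheta)$ over the heights of the unbent gaps. Increase the height of each bent gap by an independent amount in $[0,\omega/(2n)]$, and average over these amounts. This changes $\vartheta_e$ by at most $1$, and only for bent edges. So $\Psi$ changes by a factor of at most $C^{mn}$. The map from the free heights and the increments to the new heights is triangular, injective and of Jacobian one. Its image lies in the cone of our ordering, and each image point has $m$ coordinates of $\vartheta$ at distance at least $1/\omega$ from the median. By Lemma~\ref{lem:flat}(b), the integral is at most
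\[
C^{mn}\,(2n/\omega)^m\,(5\omega)^{mn/16}\,\omega^{2n-1}\int_{\text{cone}}\Psi^{1/2}\,d\vartheta .
\]

For given $m$ there are at most $(m+1)2^m$ sets of bent gaps. Summing over these and over all orderings, Lemma~\ref{lem:flat}(a) shows that the points with $m$ outliers have mass at most $(C\omega^{1/20})^{mn}$. If $r_0$ is small enough, the sum over $m\ge1$ is at most $2(C\omega^{1/20})^n\le2C^n\Lambda^{-n/20}$.
\end{proof}

\subsection{The integral formula}

\begin{theorem}\label{thm:contour}
For $0<r\le r_0$ and every complex $t$ with $\Re\tau\ge0$,
\[
L(t)=\frac1{(2\pi i)^{2n-1}}\int_\Gamma\frac{e^{\tau\langle\chi,u\rangle}}{\prod_e2\sinh(u_e/2)}\prod_kdg_k .
\]
\end{theorem}

\begin{proof}
The Laplace transform of the volume of $\mathcal F_G(\beta)$, as a function of $\beta$, is $\prod_eu_e^{-1}$. It is integrable on $u^0+iU$ by Lemma~\ref{lem:flat}(a). So, for $\beta\in\ch$,
\begin{equation}\label{eq:vol}
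\Vol(\beta)=\frac1{(2\pi i)^{2n-1}}\int_{u^0+iU}\frac{e^{\langle\beta,u\rangle}}{\prod_eu_e}\prod_kdg_k.
\end{equation}
Consider the cone of one ordering. Each $u_e$ equals $r$ plus or minus a sum of consecutive gaps. Fix all gaps but $g_k$ in the closed upper half-plane. The integrand is then $e^{\beta(S_k)g_k}$ times a rational function that is $O(|g_k|^{-2})$ at infinity and has no poles with $\Im g_k>0$. Since $\sigma(S_k)\beta(S_k)>0$, Cauchy's theorem lets us replace the ray $i\RR_{\ge0}$ by a hook of any height.

We first replace all the rays by hooks of height $1/n$. We then adjust the heights one at a time, in the order in which the gaps were chosen. All integrals that occur converge absolutely, because $|u_e|\ge c_{n,r}(1+|\Im u_e|)$ and the exponential decays along horizontal parts. Hence~\eqref{eq:vol} holds with $\Gamma$ in place of $u^0+iU$. By analytic continuation, it then holds for all complex $\beta$ with $\Re\beta\in\ch$.

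Let $X_e$ be independent random variables with density $\frac\pi2\operatorname{sech}^2(\pi x)$. Then
\[
\EE\,e^{iX_ew}=\frac{w}{2\sinh(w/2)}\qquad\text{for }|\Im w|<2\pi .
\]
We have $\frac{w}{1-e^{-w}}=e^{w/2}\frac{w}{2\sinh(w/2)}$ and $\frac12\sum_e\alpha_e=\frac n2\chi$. So Theorem~\ref{thm:todd} gives the identity of polynomials
\[
L(t)=\EE\,\Vol\Big(\tau\chi+i\sum_eX_e\alpha_e\Big).
\]
On $\Gamma$ we have $|\Im u_e|\le4<2\pi$. Fubini's theorem therefore gives, for $\Re\beta\in\ch$,
\[
\EE\,\Vol\Big(\beta+i\sum_eX_e\alpha_e\Big)=\frac1{(2\pi i)^{2n-1}}\int_\Gamma\frac{e^{\langle\beta,u\rangle}}{\prod_e2\sinh(u_e/2)}\prod_kdg_k .
\]
Now let $\beta\to\tau\chi$. Dominated convergence applies, by~\eqref{eq:Gamma} and Proposition~\ref{prop:mass}.
\end{proof}

\section{The Ehrhart polynomial at complex dilations}\label{sec:complex}

In this section $r$ and $\omega$ are again the functions of $y$ from Section~\ref{sec:background}. They are odd and holomorphic near $y=0$. Put
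\[
f_y(\vartheta)=e^{i\vartheta\cosh(r/2)}\frac{\sinh(r/2)}{\sinh((r+i\omega\vartheta)/2)},\qquad
Q_\Lambda(y)=\frac1{Z_n}\int_{\mathcal D_\Lambda}\prod_ef_y(\vartheta_e)\,d\vartheta .
\]
The function $Q_\Lambda$ is even. For small $y>0$, the contribution of $\Gamma_\Lambda$ to the integral in Theorem~\ref{thm:contour} is $L_0(t)Q_\Lambda(y)$, since $\omega/y=\cosh(r/2)$. Let $y_0=2\tanh(r_0/2)$. By~\eqref{eq:Gamma}, Proposition~\ref{prop:mass} and evenness, for real $y$ with $|y|\le y_0$ and for $5\le\Lambda\le1/|\omega|$,
\begin{equation}\label{eq:real}
|Q(y)|\le C^n,\qquad|Q(y)-Q_\Lambda(y)|\le C^n\Lambda^{-n/20}.
\end{equation}

\begin{lemma}\label{lem:box}
For each $\Lambda\ge5$ there are $\delta_1,M>0$ such that, for large $n$, the function $Q_\Lambda$ is holomorphic and bounded by $M$ on $|y|\le\delta_1$.
\end{lemma}

\begin{proof}
The constants in this proof may depend on $\Lambda$. Put $\Phi=-\log|f_y|$ on $[-4\Lambda-2,4\Lambda+2]$. We have $\log f_y(\vartheta)=-\vartheta^2/2+O(\vartheta^3)$, and $f_y(\vartheta)\to e^{i\vartheta}/(1+i\vartheta)$ as $y\to0$. So for $|y|\le\delta_1$, with $\delta_1$ small, the first four derivatives of $\Phi$ are uniformly bounded, and
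\[
\Phi(0)=\Phi'(0)=0,\qquad\Phi''(0)=1,\qquad\Phi(\vartheta)\ge c\vartheta^2 .
\]
We must show that $\int_{\mathcal D_\Lambda}\exp(-\sum_e\Phi(\vartheta_e))=O(Z_n)$. By Lemma~\ref{lem:flat}(a), the region where $\sum_e\vartheta_e^2\ge Kn$ contributes at most $e^{-cKn/2}C^nZ_n$. This is at most $Z_n$ for a suitable constant $K$.

On the remaining region, write $x_i$ and $x'_j$ for the row and column coordinates, and $X$ and $X'$ for their sums. An integral over $U$ equals $n/2$ times the integral over the slab $|X'|\le1$ in $\RR^V$. On this slab all coordinates are at most $2\Lambda+1$ in absolute value. Since
\[
\sum_e\vartheta_e^2=n\sum_ix_i^2+n\sum_jx_j'^2-2XX',
\]
we also have $\sum x_i^2+\sum x_j'^2=O(1)$. Taylor's theorem in each variable gives
\[
\Phi(x-x')=\Phi(x)+\Phi(-x')+x\Phi'(-x')-x'\Phi'(x)+xx'+O(x^2x'^2).
\]
Moreover $\sum_i\Phi'(x_i)=X+O(1)$ and $\sum_j\Phi'(-x_j')=-X'+O(1)$. Therefore
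\[
\sum_e\Phi(\vartheta_e)\ge n\sum_i\Phi(x_i)+n\sum_j\Phi(-x_j')-C(1+|X|).
\]
After using $e^{C|X|}\le e^{CX}+e^{-CX}$, the integral is bounded by products of $2n$ one-dimensional integrals. By Laplace's method each of these is $\sqrt{2\pi/n}\,(1+O(1/n))$. The total is $O(n(2\pi/n)^n)=O(Z_n)$.
\end{proof}

We now pass from real to complex $y$. We use the two-constants theorem~\cite{Ran}, which bounds a subharmonic function by the average of its boundary bounds against harmonic measure.

\begin{theorem}\label{thm:complex}
For all $B,\eta>0$ there is a $\delta>0$ such that, for large $n$,
\[
|Q(y)-e^{1/3}|\le\eta\qquad\text{whenever }|y|\le\delta\text{ and }|\Im y|\le B/n .
\]
\end{theorem}

\begin{proof}
Since $Q$ is even, we may assume $\Im y\ge0$. Apply Theorem~\ref{thm:contour} with the parameter $r_0$. Together with~\eqref{eq:Gamma} and Proposition~\ref{prop:mass}, it gives $|L(t)|\le e^{Cn^2}$ for $|\tau|=n/y_0$ and $\Re\tau\ge0$. By~\eqref{eq:g} and evenness, $\log|Q|\le Cn^2$ on the circle $|y|=y_0$. By~\eqref{eq:real}, $\log|Q|\le Cn$ on its real diameter. In the upper half-disc, the harmonic measure of the arc at a point with $|y|\le y_0/2$ is $O(\Im y)$. Hence there is an absolute constant $A$ with
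\begin{equation}\label{eq:type}
\log|Q(y)|\le An+An^2\Im y\qquad\text{for }|y|\le y_0/2 .
\end{equation}

Let $\Lambda$ be a large constant. Take $\delta_1\le y_0/2$ as in Lemma~\ref{lem:box}, and so small that $\Lambda|\omega|\le1$ for $|y|\le\delta_1$. The function
\[
\log|Q(y)-Q_\Lambda(y)|-An^2\Im y
\]
is subharmonic on the upper half-disc of radius $\delta_1$. On the arc it is at most $Cn$ for large $n$, by~\eqref{eq:type} and Lemma~\ref{lem:box}. On the diameter it is at most $Cn-\frac n{20}\log\Lambda$, by~\eqref{eq:real}. Here $C$ does not depend on $\Lambda$. At points with $|y|\le\delta_1/2$, the harmonic measure of the diameter is at least an absolute constant. So, if also $\Im y\le B/n$,
\[
\log|Q(y)-Q_\Lambda(y)|\le(C+AB-c\log\Lambda)\,n,
\]
with $c$ independent of $\Lambda$. Choose $\Lambda$ so that the right side is at most $-n$.

The Schwarz lemma gives $|Q_\Lambda(y)-Q_\Lambda(0)|\le2M|y|/\delta_1$. Hence $|Q(y)-Q(0)|\le2e^{-n}+2M|y|/\delta_1$ in this region. Since $Q(0)\to e^{1/3}$, any sufficiently small $\delta$ works.
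\end{proof}

\section{The zeros of the $h^*$-polynomial}\label{sec:zeros}

For $\xi\ge0$ put
\[
F(\xi)=\frac{h_n(-e^{-\xi})}{(1+e^{-\xi})^{d+1}} .
\]
For $\xi>0$ this equals $\sum_{t\geq 0}(-1)^tL(t)e^{-\xi t}$. We will find points $\xi_1>\dots>\xi_\ell=0$ with $(-1)^kF(\xi_k)>0$. They come from three ranges of $k$.

\subsection{One dominant term}
The argument in this range goes back to Hutchinson~\cite{Hut}. By Proposition~\ref{prop:ratio}, there is an $\epsilon_1\in(0,1/2)$ such that $q_t\ge16\bar q_{t+1}$ for $2\le t\le k_1:=\lfloor\epsilon_1n\rfloor$. Define
\[
e^{\xi_1}=n!/4,\qquad e^{\xi_k}=4\bar q_{k+1}\quad\text{for }2\le k\le k_1 .
\]

\begin{lemma}\label{lem:range1}
We have $\xi_1>\dots>\xi_{k_1}$, and $(-1)^kF(\xi_k)>0$ for $1\le k\le k_1$.
\end{lemma}

\begin{proof}
We have $q_1=n!$ and $\bar q_3=(1+n/3)^n=o(n!)$, so the points decrease. By~\cite{ADG}, $L(2)/n!^2$ is the coefficient of $x^n$ in $e^{x/2}/\sqrt{1-x}$. This coefficient is asymptotic to $\sqrt{e/(\pi n)}$, so $q_2=o(n!)$. Together with Proposition~\ref{prop:ratio}, these facts give
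\begin{equation}\label{eq:dominant}
q_t\ge4e^{\xi_k}\quad\text{for }t\le k,\qquad q_t\le e^{\xi_k}/4\quad\text{for }t>k .
\end{equation}
Hence the absolute values of the terms of $F(\xi_k)$ with $t\ne k$ sum to at most $2/3$ of the absolute value of the term with $t=k$.
\end{proof}

\subsection{A theta series}
For $k>k_1$ put $\xi^*_k=(\log L_0)'(k)$. By~\eqref{eq:derivs}, these numbers decrease, and $\xi^*_{k_1+1}<\xi_{k_1}$.

\begin{lemma}\label{lem:range2}
Fix $M>1$. For large $n$ and $k_1<k\le Mn$, we have $\xi^*_k>0$ and $(-1)^kF(\xi^*_k)>0$.
\end{lemma}

\begin{proof}
Positivity of $\xi^*_k$ follows from~\eqref{eq:derivs}. Put $a_t=L(t)e^{-\xi^*_kt}$ and $\kappa=n^2/(k(k+n))$. The number $\kappa$ lies in a fixed compact subset of $(0,\infty)$. By Theorem~\ref{thm:CM} and~\eqref{eq:derivs}, for each fixed $j$ we have, uniformly in $k$,
\[
a_{k+j}/a_k=e^{-\kappa j^2/2}+o(1).
\]
The same two results show that $a_t\le Ce^{-c|t-k|}a_k$ for all $t\ge k_1/2$, because $\log L_0$ is concave there. For $t\le k_1$,~\eqref{eq:dominant} gives $a_{t-1}\le a_t/4$, so such a bound holds for all $t\ge0$. Therefore
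\[
\frac{(-1)^kF(\xi^*_k)}{a_k}=\sum_{j\in\ZZ}(-1)^je^{-\kappa j^2/2}+o(1)=\sqrt{\frac{2\pi}\kappa}\sum_{j\in\ZZ}e^{-2\pi^2(j+1/2)^2/\kappa}+o(1),
\]
by Poisson summation. The last sum is positive and bounded away from zero.
\end{proof}

\subsection{Two conjugate saddle points}
By~\eqref{eq:g}, the saddle point equation $(\log L_0)'(t)=\zeta$ reads
\begin{equation}\label{eq:saddle}
y\Big(1-\frac{n^2}d\,yg'(y)\Big)=\frac{n\zeta}d .
\end{equation}
The left side is an odd function $y+O(y^3)$ that is real on the real axis. So for $|\zeta|\le cn$ there is a unique small solution $y(\zeta)$. It lies in the same closed quadrant as $\zeta$, and $y'(\zeta)=\frac nd(1+O(|\zeta|^2/n^2))$. For $\zeta\ne0$ put $\tau(\zeta)=n/y(\zeta)$ and $t(\zeta)=\tau(\zeta)-n/2$. Then
\begin{equation}\label{eq:tau}
\tau(\zeta)=d/\zeta+O(|\zeta|),\qquad\tau''(\zeta)=O(d/|\zeta|^3).
\end{equation}
For $\xi\ge0$ take $\zeta=\xi-i\pi$, so that $\tau(\zeta)$ lies in the closed first quadrant. Define
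\[
\mathcal A(\xi)=\tau(\zeta)\,L_0(t(\zeta))\,e^{-\zeta t(\zeta)} .
\]
By~\eqref{eq:g}, a continuous argument of $\mathcal A(\xi)$ is
\[
\varphi(\xi)=\Im\big((d+1)\log\tau(\zeta)+n^2g(y(\zeta))-\zeta t(\zeta)\big),
\]
where $\log$ is the principal branch.

\begin{lemma}\label{lem:range3}
There is an $\epsilon>0$ such that, for large $n$ and $0\le\xi\le\epsilon n$,
\[
F(\xi)=2e^{1/3}\sqrt{2\pi/d}\;\Re\big(\mathcal A(\xi)(1+E(\xi))\big)\qquad\text{with }|E(\xi)|\le1/2 .
\]
\end{lemma}

\begin{proof}
Write $\tau_1=\tau(\zeta)$, $t_1=t(\zeta)$ and $y_1=y(\zeta)$. For small $\epsilon$ we have $|y_1|\le2\epsilon$ and $3/n\le|\Im y_1|\le4/n$. In particular $\Im\tau_1\ge c/\epsilon^2$.

Choose $T\in\ZZ+\frac12$ with $T+n/2$ within $1$ of $|\tau_1|/10$. Let $\mathcal C$ be the path in the $\tau$-plane that starts at $T+n/2$, follows the circle $|\tau|=T+n/2$ counterclockwise to the ray through $\tau_1$, and then follows that ray to infinity. Summing the residues of $\pi L(t)e^{-\xi t}/\sin\pi t$ at the integers $t>T$ gives
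\begin{equation}\label{eq:plana}
F(\xi)=\sum_{0\le t<T}(-1)^tL(t)e^{-\xi t}+2\Re\int_{\mathcal C}\frac{L(t)e^{-\zeta t}}{1-e^{2\pi it}}\,dt .
\end{equation}
This holds for $\xi>0$, and by continuity for $\xi=0$. On $\mathcal C$ we have $|y|\le22\epsilon$ and $|\Im y|\le44/n$. Fix a small $\eta>0$. If $\epsilon$ is small, Theorem~\ref{thm:complex} gives $|L(t)/L_0(t)-e^{1/3}|\le\eta$ on all of $\mathcal C$.

On the ray write $\tau=\lambda\tau_1$, where $\lambda\ge1/11$, and put $\psi(\lambda)=\lambda-1-\log\lambda$. By~\eqref{eq:g} and~\eqref{eq:saddle},
\[
L_0(t)e^{-\zeta t}=L_0(t_1)e^{-\zeta t_1}e^{-d\psi(\lambda)+R(\lambda)},
\]
where
\[
R(\lambda)=n^2\big(g(y_1/\lambda)-g(y_1)+(\lambda-1)y_1g'(y_1)\big).
\]
We have $R(1)=R'(1)=0$ and $|R''(\lambda)|\le C\epsilon^2d\,\psi''(\lambda)$. Hence $|R|\le C\epsilon^2d\,\psi$. Also $|e^{2\pi it}|\le e^{-c/\epsilon^2}$ on the ray. By Laplace's method, the ray contributes to the integral in~\eqref{eq:plana} the amount
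\[
e^{1/3}\sqrt{2\pi/d}\;\mathcal A(\xi)\big(1+O(\eta)+O(\epsilon^2)+o(1)\big).
\]

On the arc we have $|1-e^{2\pi it}|\ge1/2$, since the arc starts at a half-integer and has radius at least $n$. There we also have $\Re(\zeta\tau)\ge0$ and $|\tau|\le|\tau_1|/9$. Since $\zeta\tau_1=d(1+O(\epsilon^2))$, it follows from~\eqref{eq:g} that
\[
|L_0(t)e^{-\zeta\tau}|\le|L_0(t)|\le9^{-d}e^{d+O(\epsilon^2d)}\,|L_0(t_1)e^{-\zeta\tau_1}|\le e^{-d}\,|L_0(t_1)e^{-\zeta\tau_1}| .
\]
So the arc contributes $O(e^{-d}|\mathcal A(\xi)|)$. The same bound on $L_0(t)$ holds at $t=T+\frac12$. Since $L$ is increasing on the nonnegative integers, the finite sum in~\eqref{eq:plana} is at most $(T+1)L(T+\frac12)=O(e^{-d}|\mathcal A(\xi)|)$ in absolute value. Choosing first $\eta$ and then $\epsilon$ small completes the proof.
\end{proof}

It remains to follow the phase. At $\xi=0$, the numbers $\zeta$, $y(\zeta)$ and $\tau(\zeta)$ are purely imaginary. Hence
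\begin{equation}\label{eq:phase0}
\varphi(0)=\frac\pi2(d+1-n)=\pi\ell .
\end{equation}
The function $\zeta\mapsto\log L_0(t(\zeta))-\zeta t(\zeta)$ is real on the positive real axis, and its derivative is $-t(\zeta)$. So for $\xi>0$,
\begin{equation}\label{eq:phase}
\varphi(\xi)=\arg\tau(\xi-i\pi)+\int_0^\pi\Re t(\xi-iv)\,dv .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon$ as in Lemma~\ref{lem:range3}, and put $k_2=\lceil2n/\epsilon\rceil$. For large $n$ we have $k_1<k_2<\ell$. Set $\xi_k=\xi^*_k$ for $k_1<k\le k_2$. By Lemmas~\ref{lem:range1} and~\ref{lem:range2}, the points $\xi_1>\dots>\xi_{k_2}$ satisfy $(-1)^kF(\xi_k)>0$.

By~\eqref{eq:derivs}, we have $cn\le\xi_{k_2}\le\epsilon n$, and by definition $t(\xi_{k_2})=k_2$. Since $t'(\xi_{k_2})$ is real,~\eqref{eq:tau} and~\eqref{eq:phase} give
\[
\varphi(\xi_{k_2})=\pi k_2+O(1/n).
\]
By~\eqref{eq:phase0} and the intermediate value theorem, there are points $\xi_{k_2}>\xi_{k_2+1}>\dots>\xi_\ell=0$ with $\varphi(\xi_k)=\pi k$ for $k>k_2$. Lemma~\ref{lem:range3} gives $(-1)^kF(\xi_k)>0$ at these points too.

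Put $\xi_0=\infty$, where $F$ has limit $1$. Then $F$ vanishes in each of the $\ell$ intervals $(\xi_k,\xi_{k-1})$. So $h_n$ has $\ell$ distinct zeros in $(-1,0)$. It is palindromic of degree $2\ell$, so their reciprocals are the remaining zeros.

In particular, each of these intervals contains exactly one zero of $F$. By~\eqref{eq:tau} and~\eqref{eq:phase}, we have $\varphi(\xi)=d\arctan(\pi/\xi)+O(n)$ for $0<\xi\le\epsilon n$. Hence
\[
\pi k=d\arctan(\pi/\xi_k)+O(n)\qquad\text{for }k_2\le k\le\ell,
\]
where the arctangent is read as $\pi/2$ when $k=\ell$. By monotonicity of the arctangent, this gives the stated count for $\xi\le\xi_{k_2}$. For larger $\xi$, both the count and its main term are $O(n)$.
\end{proof}

\section{Consequences}\label{sec:consequences}

Write $h_n(z)=\sum_{k=0}^{2\ell}h_{n,k}z^k$. Since this polynomial is palindromic, it has a unique expansion
\[
h_n(z)=\sum_{k=0}^{\ell}\gamma_{n,k}\,z^k(1+z)^{2\ell-2k}.
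\]

\begin{corollary}\label{cor:lc}
For $n\ge n_0$, the sequence $h_{n,k}/\binom{2\ell}k$ is log-concave, and $\gamma_{n,k}>0$ for all $0\le k\le\ell$.
\end{corollary}

\begin{proof}
The first claim follows from Newton's inequalities. For the second, let $-x_1,\dots,-x_\ell$ be the zeros in $(-1,0)$. Then $h_n(z)=\prod_i\big((1+z)^2+c_iz\big)$ with $c_i=x_i+1/x_i-2>0$. So $\gamma_{n,k}$ is the $k$-th elementary symmetric function of the $c_i$.
\end{proof}

The count in Theorem~\ref{thm:main}, together with the symmetry $z\mapsto1/z$, gives the same limit law as is known for the Eulerian polynomials.

\begin{corollary}
As $n\to\infty$, the empirical distribution of $\log(-z)$ over the zeros $z$ of $h_n$ converges to the Cauchy distribution with density $1/(\pi^2+\xi^2)$.
\end{corollary}

\begin{remark}
The proof of Lemma~\ref{lem:range1} suggests why small cases behave differently. The two zeros nearest the origin are separated by the ratio $L(1)^2/L(2)$, which grows only like $\sqrt{\pi n/e}$. We leave open the least possible value of $n_0$, and whether $h_n$ is log-concave for every $n$.
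\end{remark}

\end{document}
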